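\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title{First-passage percolation within the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider first-passage percolation on $\Z^2$ with any admissible weight distribution having an exponential moment. Let $\Delta_n$ be the expected transversal fluctuation of the geodesics from $(0,0)$ to $(n,0)$. We prove that the passage time restricted to a strip of width $h$ is asymptotically Gaussian whenever $h\le n^{-\eps}\Delta_n$. We also determine its variance and the second-order term of its mean, up to factors $n^{o(1)}$, in terms of the unrestricted model. Nothing is assumed about the limit shape or the existence of scaling exponents. This establishes, in the plane, the central limit theorem conjectured by Chatterjee and Dey, who proved it unconditionally for widths below $n^{1/3}$. It also carries the theorem of Dey, Joseph and Peled on longest increasing paths over to models that are not exactly solvable.
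\end{abstract}

\maketitle

\section{Introduction}

In first-passage percolation the edges of $\Z^2$ carry independent nonnegative weights $\tau_e$, distributed as a random variable $\tau$. The passage time $T(u,v)$ is the least total weight of a path from $u$ to $v$, and a self-avoiding path attaining it is a \emph{geodesic}. We refer to \cite{ADH} for the history of the model. Let $\tau_-$ be the smallest point in the support of $\tau$. We assume throughout that
\begin{equation}\label{eq:ass}
\E e^{\beta\tau}<\infty\ \text{ for some }\beta>0,\qquad \pr(\tau=\tau_-)<\tfrac12 .
\end{equation}
The second condition is called admissibility in \cite{CD}, and it holds for every continuous distribution. Under \eqref{eq:ass}, $T(0,ne_1)/n$ converges to a constant $\mu>0$. The fluctuations of $T(0,ne_1)$ are predicted to be of order $n^{1/3}$ with a Tracy--Widom limit, and geodesics are predicted to stray a distance $n^{2/3}$ from the axis. These predictions are theorems for the longest increasing path through a Poisson process \cite{BDJ,Joh}, which is exactly solvable.

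Now allow only paths in the strip $S_h=\Z\times[-h,h]$. Write $T_h(u,v)$ for the restricted passage time and set $T_{n,h}=T_h(0,ne_1)$. For fixed $h$ the problem is one-dimensional and $T_{n,h}$ is asymptotically Gaussian. How fast may $h$ grow before this stops being true?

For the longest increasing path, Dey, Joseph and Peled \cite{DJP} proved a Gaussian limit for every width $n^\gamma$ with $\gamma<\frac23$, that is, up to the transversal scale of the unrestricted path. They also showed that the correction to the mean is $n^{1-\gamma+o(1)}$ and that the variance is $n^{1-\gamma/2+o(1)}$. Their proof rests on tail estimates supplied by exact formulas.

For first-passage percolation the question was raised earlier by Chatterjee and Dey \cite{CD}; see also \cite[Section 3.7.2]{ADH}. They proved a Gaussian limit for $\gamma<\frac13$, and conjectured that the threshold for $\gamma$ is the transversal exponent $\xi$. They reached $\xi$ only under unproven hypotheses, namely the existence of both scaling exponents and positive curvature of the limit shape. We reach the transversal scale without any such hypothesis. Let
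\[
\Delta_n=\E\max\{|v_2| : v \text{ lies on some geodesic from } 0\text{ to }ne_1\},
\]
and let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thm:clt}
Assume \eqref{eq:ass}. There is a constant $C$ such that for all large $n$ and all integers $1\le h<\Delta_n$,
\[
\sup_{x}\left|\pr\left(\frac{T_{n,h}-\E T_{n,h}}{\sqrt{\var T_{n,h}}}\le x\right)-\Phi(x)\right|\le e^{C(\log n)^{4/5}}\left(\frac{h}{\Delta_n}\right)^{1/6}.
\]
In particular, $T_{n,h}$ is asymptotically Gaussian if $h\le n^{-\eps}\Delta_n$ for some fixed $\eps>0$.
\end{theorem}

The mean and the variance are described in Section~\ref{sec:results}.

Here is the idea of the proof. As in \cite{CD,DJP}, we cut the strip into blocks. We must show that the cost of joining the optimal paths of adjacent blocks is small compared with the fluctuations that accumulate along the strip. Neither quantity can be computed, so we compare both with a third one: the largest amount $A(\ell)$ by which a path of horizontal length $\ell$ can beat the time constant.

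To bound the joining cost we use a resampling argument. It turns a crossing that exists with moderately small probability into a slightly more expensive crossing that is almost certain to exist.

The main difficulty is the lower bound on the variance. We find a scale at which $A$ grows, and show that a shortcut of size nearly $A$ is not too rare at that scale. A detour to reach such a shortcut may cost more than it saves. We avoid paying for the detour by deleting a slab of the environment and reinserting it with the shortcut placed where the geodesic already passes.

Several tools are borrowed. The count of steps in Lemma~\ref{lem:W} goes back to Kesten \cite{Kes}. Reflecting a path across a vertical line is a device of Alexander \cite{Ale}. Bounding a variance from below through its covariance with a sum of local events follows Newman and Piza \cite{NP}. The resampling lemma is in the spirit of the sprinkling of Grimmett and Marstrand \cite{GM}, and the deletion of a slab resembles the cavity method. Working at scales where the fluctuations grow is an idea used by Basu, Sidoravicius and Sly \cite{BSS} for rotationally invariant models, whose curvature is known by symmetry.

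Among related results, Basu and Ganguly \cite{BG} found the variance in a strip up to constants for exponential last passage percolation. Damron, Houdr\'e and \"Ozdemir \cite{DHO} proved a central limit theorem for cylinder times with exponential weights, conditionally on geometric information about the growth. The recent preprint \cite{OAI} proves strict convexity and differentiability of the limit shape for exponential weights, and also measures paths against a linear functional. That result is qualitative and does not give the hypotheses of \cite{CD}.

\subsection{Notation and Main Results}\label{sec:results}

Set
\[
\sigma(\ell)=\max_{k\le \ell}\sqrt{\var T(0,ke_1)},\qquad \ell_h=\min\{k\ge1:\Delta_k>h\}.
\]
Thus $\ell_h$ is the length at which unrestricted geodesics outgrow the strip. We use three auxiliary parameters:
\[
L=\lceil(\log n)^2\rceil,\qquad K=\lceil e^{(\log n)^{3/5}}\rceil,\qquad M=\lceil e^{(\log n)^{4/5}}\rceil .
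\]
Each exceeds any fixed power of the previous one for large $n$, and $M=n^{o(1)}$.

\begin{theorem}\label{thm:mv}
Assume \eqref{eq:ass}. There are constants $c,C>0$ such that, for all large $n$ and all $h\ge1$ with $\ell_h\le M^{-C}n$,
\[
M^{-C}\le\frac{\E T_{n,h}-\mu n}{\sigma(\ell_h)\,n/\ell_h}\le M^{C},\qquad
M^{-C}\le\frac{\var T_{n,h}}{\sigma(\ell_h)^2\,n/\ell_h}\le M^{C},
\]
and $\pr(T_{n,h}=T(0,ne_1))\le e^{-cL}$. The condition on $\ell_h$ holds whenever $h\le M^{-2C}\Delta_n$.
\end{theorem}

The following corollary is immediate from the two theorems.

\begin{corollary}\label{cor}
Let $h=\lfloor n^\gamma\rfloor$ with $0<\gamma<\liminf_k \log\Delta_k/\log k$. Then $T_{n,h}$ is asymptotically Gaussian. If moreover $\Delta_k=k^{\xi+o(1)}$ and $\sigma(k)=k^{\chi+o(1)}$, then
\[
\E T_{n,h}=\mu n+n^{1-\gamma(1-\chi)/\xi+o(1)},\qquad \var T_{n,h}=n^{1-\gamma(1-2\chi)/\xi+o(1)}.
\]
\end{corollary}

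For $\chi=\frac13$ and $\xi=\frac23$ these are the exponents $1-\gamma$ and $1-\gamma/2$ of \cite{DJP}. The range of the corollary always contains $\gamma<\frac13$, by Remark~\ref{rem:third}. We do not identify $\xi$. We also do not address the other half of the conjecture in \cite{CD}, which says that the Gaussian limit fails above the threshold.

Section~\ref{sec:prelim} introduces the scale of the lower deviations and a matching transversal scale. Section~\ref{sec:upper} bounds passage times from above in terms of these scales, and Section~\ref{sec:join} uses the bounds to join paths in the strip. Section~\ref{sec:var} proves the lower bound on the variance. The theorems are proved in Section~\ref{sec:proofs}.

The constants $c,C>0$ depend only on the law of $\tau$ and may change between occurrences. We always take $n$ large, and write $X\lesssim Y$ for $X\le K^CY$.

\section{Preliminaries}\label{sec:prelim}

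A quantity is \emph{negligible} if it is at most $e^{-cL}$ in absolute value. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Let $\BB=[-n^4,n^4]^2$. All paths considered below lie in $\BB$.

Let $\cG$ be the intersection of the events shown below to hold w.o.p., together with their translates and mirror images in $\BB$. There are polynomially many of them, so $\cG$ holds w.o.p. All the random variables whose expectations we take have moments polynomial in $n$, so $\cG^c$ contributes negligibly to those expectations.

For a path $\pi$ from $u$ to $v$, its \emph{advance} is $v_1-u_1$ and its \emph{rise} is $v_2-u_2$. Its \emph{span} and \emph{height} are the horizontal and vertical side lengths of the smallest rectangle containing it. Its \emph{excess} is
\[
\sum_{e\in\pi}\tau_e-\mu(v_1-u_1).
\]
Excess is additive under concatenation and does not increase when loops are erased. A path of advance $t\le0$ has excess at least $\mu|t|$. Excess is preserved by reflection in a horizontal line, and by reflection in a vertical line followed by reversal of the path. These are the mirror images we refer to. We write
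\[
D(u,v)=T(u,v)-\mu(v_1-u_1),\qquad D_h(u,v)=T_h(u,v)-\mu(v_1-u_1).
\]

\subsection{Classical estimates}

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[(i)] \cite[Proposition 5.8]{Kes} For i.i.d.\ nonnegative weights that vanish with probability less than $\frac12$, the probability that some self-avoiding path from $0$ with at least $k$ edges has weight less than $ck$ is at most $Ce^{-ck}$.
\item[(ii)] \cite{DHS} Under \eqref{eq:ass}, $\pr(|T(0,z)-\E T(0,z)|\ge\lambda|z|^{1/2})\le Ce^{-c\lambda}$ for $z\neq0$ and $\lambda\ge0$.
\item[(iii)] \cite{Ale} Under \eqref{eq:ass}, $0\le \E D(0,me_1)\le Cm^{1/2}\log m$ for $m\ge2$.
\end{enumerate}
\end{lemma}

By reflection, $2\E T(0,z)\ge\E T(0,2z_1e_1)\ge2\mu|z_1|$, so $\E D(u,v)\ge0$ for all $u,v$. The following statements hold w.o.p.
\begin{itemize}
\item All weights in $\BB$ are at most $L$.
\item Every self-avoiding path with $k$ edges that starts in $\BB$ has weight at least $c(k-L)$. Hence geodesics between points of $[-n^3,n^3]^2$ stay in $\BB$.
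\item $|T(u,v)-\E T(u,v)|\le L|u-v|^{1/2}$ for all $u,v\in\BB$.
\end{itemize}

We also use Harris' inequality and the BK inequality \cite{BK} (see \cite{AGH} for real-valued variables). The latter says that the probability that several decreasing events occur on disjoint sets of edges is at most the product of their probabilities.

\subsection{Lower deviations}

Let $\alpha(\ell)$ be the least integer $\alpha\ge L$ such that, with probability at least $\frac12$, every path in $\BB$ of span at most $\ell$ has excess at least $-\alpha$. Put $A(\ell)=2L\alpha(\ell)$.

One edge has excess at least $-\mu$. Cutting a path each time its excess since the previous cut drops below $-b$, we obtain:
\begin{equation}\label{eq:split}
\parbox{0.85\textwidth}{if $b\ge\mu$, a self-avoiding path of excess less than $-2Lb$ contains $L$ edge-disjoint subpaths, each of excess less than $-b$.}
\end{equation}

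\begin{lemma}\label{lem:A}
The function $A$ is nondecreasing, $A(k\ell)\le kA(\ell)$ for integers $k\ge 1$, and $L^2\le A(\ell)\le L^4\sqrt\ell$. W.o.p., for every $\ell\le n$, every path of advance $t\ge0$ has excess at least $-\lceil t/\ell\rceil A(\ell)$.
\end{lemma}

\begin{proof}
A path of advance $t>0$ splits into $\lceil t/\ell\rceil$ pieces of span at most $\ell$, together with pieces of advance zero. To see this, divide the columns between its endpoints into intervals of length at most $\ell$. For each interval, keep the part of the path that ends at the first visit to the right end and starts at the last earlier visit to the left end. The other pieces have advance zero and hence nonnegative excess. This gives $\alpha(k\ell)\le k\alpha(\ell)$.

By \eqref{eq:split} and the BK inequality, the probability that some path of span at most $\ell$ has excess less than $-A(\ell)$ is at most $2^{-L}$. The same splitting now gives the last assertion.

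Finally, w.o.p.\ a self-avoiding path of span at most $\ell$ and negative excess has at most $L+C\ell$ edges. Since $\E D\ge0$, its excess is then at least $-L\sqrt{L+C\ell}$. Hence $\alpha(\ell)\le L^2\sqrt\ell$.
\end{proof}

\subsection{Transversal fluctuations}

Call a path \emph{$\ell$-cheap} if its excess is at most $3A(\ell)$. Let $Q(\ell,w)=[0,3\ell]\times[0,3w]$. Let $p^{\uparrow}(\ell,w)$ be the probability that $Q(\ell,w)$ contains an $\ell$-cheap path of rise $\pm w$. Let $p^{\to}(\ell,w)$ be the probability that it contains an $\ell$-cheap path of advance $\ell$. With $p_0=10^{-8}$, define
\[
W(\ell)=\max\{w\ge1: p^\uparrow(\ell,w)\ge p_0\}.
\]
The function $W$ is nondecreasing. A vertical segment gives the lower bound below, and Lemma~\ref{lem:known}(i) gives the upper bound:
\begin{equation}\label{eq:Wcrude}
\lfloor A(\ell)/L\rfloor\le W(\ell)\le C(\ell+A(\ell))\le L^5\ell .
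\end{equation}

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[(i)] W.o.p., for all $\ell\le n$ and $t,y\ge0$, every self-avoiding path of advance at most $t$ and excess at most $y$ has height at most
\[
L^{11}W(\ell)\big(1+t/\ell+y/A(\ell)\big).
\]
\item[(ii)] $W(\ell)\le L^{12}W(k)\,\ell/k$ for $k\le\ell\le n$.
\item[(iii)] $p^\to(\ell,W(\ell)+1)\ge p_0$ for $\ell\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=A(\ell)$ and $w=W(\ell)+1$. Cut a self-avoiding path into \emph{steps}, ending a step as soon as its advance is $\pm\ell$ or its rise is $\pm w$. Steps are called forward, backward or vertical accordingly. An incomplete piece may remain at the end.

Tile the plane by $\ell\times w$ cells. A step lies in the translate of $Q(\ell,w)$ centred on its initial cell, and the next step starts in one of nine cells. Suppose that some kinds of cheap steps are \emph{marked}, and that a marked step forces a decreasing event of probability at most $2p_0$ in its translate of $Q(\ell,w)$. By the BK inequality, the probability that some path with $k$ steps has at least $k/4$ marked steps is at most
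\[
|\BB|\,9^k\,2^k\,(2p_0)^{k/4}\le|\BB|e^{-k}.
\]
So w.o.p.\ every path with $k$ steps has at most $k/4+L$ marked steps.

(i) If $\ell<L^{10}$, the path has at most $L+C(y+t)$ edges, which suffices. Otherwise $3A<\mu\ell$. Then backward steps are not cheap, and a subpath of advance $d$, of either sign, has excess at least $-A-Ad/\ell$.

Mark the cheap vertical steps. This is allowed because $p^\uparrow(\ell,w)<p_0$. Let $k_1$ be the number of steps that are not cheap. Removing them leaves at most $k_1+1$ subpaths, of total advance at most $t+k_1\ell$. Therefore
\[
y\ge 3Ak_1-(k_1+1)A-A(t/\ell+k_1),\qquad\text{so}\qquad k_1\le 1+t/\ell+y/A .
\]
The number $k_2$ of steps that are not forward is at most $k_1+k/4+L$. The number of forward steps is at most $t/\ell+k_2+1$. Thus $k\le t/\ell+1+2k_1+k/2+2L$, which gives $k\le 10L(1+t/\ell+y/A)$. The height is at most $2(k+1)w$.

(ii) Apply (i) at scale $k$ to an $\ell$-cheap path of rise $\pm W(\ell)$ in $Q(\ell,W(\ell))$, and use $A(\ell)\le 2A(k)\ell/k$.

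(iii) If the claim fails, we may mark all cheap steps, since the reversal of a cheap backward step is also cheap. A geodesic from $0$ to $n^3e_1$ has $k\ge n^2-1$ steps. Each step, and the final piece, has excess at least $-A$. So w.o.p.\ the excess of the geodesic is at least
\[
3A(3k/4-L)-A(k/4+L+1)\ge n^2 .
\]
This contradicts Lemma~\ref{lem:known}(ii) and (iii).
\end{proof}

\section{Upper bounds in blocks}\label{sec:upper}

The scales $A$ and $W$ were defined through fast paths. We now show that they also control how slow a passage can be. The first step is the resampling lemma.

\begin{lemma}\label{lem:boost}
Let $\ell\le n$, $w\le n^2$ and $U,V\subset Q=Q(\ell,w)$. Suppose that with probability at least $K^{-5}$ there is an $\ell$-cheap path in $Q$ from $U$ to $V$. Then w.o.p.\ there is a path in $Q$ from $U$ to $V$ of excess at most $K^6A(\ell)$.
\end{lemma}

\begin{proof}
Write $A=A(\ell)$. Replace each weight $\tau_e$ by $\min(\tau_e,L)$, which w.o.p.\ changes nothing in $Q$. Call a path \emph{tame} if each of its subpaths has excess at most $9A$. W.o.p.\ every path in $Q$ has excess at least $-3A$, and then cheap paths are tame. So $Q$ contains a tame path from $U$ to $V$ with probability at least $q=K^{-5}/2$.

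Let $R_j$ be the set of endpoints of those paths in $Q$ that start in $U$ and whose initial segments all have excess at most $10jA$. Then $U\subset R_j\subset R_{j+1}$. The event $\{R_j=S\}$ depends only on the edges that have an endpoint in $S$.

Condition on $R_j=S$, where $S\cap V=\emptyset$, and on the weights of those edges. Form a second environment by giving those edges fresh weights and keeping all the others. Its conditional law is the original product law. So with conditional probability at least $q$ it contains a tame path from $U$ to $V$.

Let $z$ be the last vertex of this path in $S$. The edge that follows $z$ has excess at most $L+\mu\le A$ in the true environment. All later edges have the same weight in both environments. Appending this part of the path to a path witnessing $z\in R_j$ shows that $R_{j+1}$ meets $V$.

Hence $\pr(R_j\cap V=\emptyset)\le(1-q)^j$. Take $j=\lceil L/q\rceil$.
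\end{proof}

Put $\Lambda=L^{14}$. From now on, endpoints have coordinates of order at most $n^2$.

\begin{proposition}\label{prop:pp}
W.o.p.\ the following holds for all $\ell\le n$ and all $u$. Let $v=u+(t,y)$, where either
\[
\Lambda\ell\le t\le3\Lambda\ell\ \text{ and }\ |y|\le W(\ell),\qquad\text{or}\qquad 0\le t\le 3\Lambda\ell\ \text{ and }\ y=0 .
\]
Then $D(u,v)\le K^8A(\ell)$, and every geodesic from $u$ to $v$ has height at most $K^9W(\ell)$.
\end{proposition}

\begin{proof}
For $K\le k\le n$, put $k'=\lfloor k/K\rfloor$ and tile the plane by cells of $k'$ columns and $W(k')$ rows. By Lemma~\ref{lem:W}(ii), at most $L^CK^2$ cells meet $Q(k,W(k)+1)$. By the definition of $W$ and the pigeonhole principle, there are two cells between which a $k$-cheap path of rise $W(k)$ runs inside this box with probability at least $K^{-5}$. We call them the \emph{vertical pair}. In the same way Lemma~\ref{lem:W}(iii) gives a \emph{horizontal pair}, for paths of advance $k$.

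By Lemma~\ref{lem:boost}, w.o.p.\ every translate and mirror image of either pair is joined by a path of excess at most $K^6A(k)$. The rest of the proof is deterministic.

Let $X(\ell)=K^7L^{17i}A(\ell)$, where $i=\lfloor\log\ell/\log K\rfloor$. Note that $X$ is nondecreasing and $X(\ell)\le K^8A(\ell)$. We prove $D(u,v)\le X(\ell)$ in the first case, by induction on $\ell$. For $\ell<2K$, straight segments give $D(u,v)\le K^2$.

Let $\ell\ge2K$ and $K\le k\le\ell$. Take a vertex $\Lambda k'$ columns to the left of the first cell of a pair, in any row of that cell. By the induction hypothesis it is joined to every vertex of the cell with excess at most $X(k')$. The same holds to the right of the second cell.

For the vertical pair, start in the bottom row of the first cell and end in the top row of the second. We obtain a deterministic displacement
\[
(t_k,y_k),\qquad |t_k|\le4k,\qquad W(k)\le y_k\le3W(k),
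\]
which can be made from any starting point with excess at most $K^6A(k)+2X(k')$. The same is true of $(t_k,-y_k)$. The horizontal pair followed by its mirror image gives a displacement $(t_k',0)$ with $2k\le t'_k\le4k$, which can be made with at most twice that excess.

We now write $(t,y)$ as a sum of such displacements, letting $k$ run down through the powers of two in $[K,\ell]$. At each $k$, use $(t_k,\pm y_k)$ until the remaining rise is less than $y_k$ in absolute value. By Lemma~\ref{lem:W}(ii) this takes at most $6L^{12}$ moves per scale. Their total advance is at most $\Lambda\ell/2$ in absolute value, so the remaining advance lies in $[0,4\Lambda\ell]$. Use the vectors $(t_k',0)$ greedily in the same way. This takes at most $4\Lambda$ moves at the top scale and at most four at each of the others.

What remains is covered by straight segments, with excess at most $K^2$. We have used at most $L^{15}$ moves, so
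\[
D(u,v)\le 2L^{15}\big(K^6A(\ell)+2X(\lfloor\ell/K\rfloor)\big)+K^2\le X(\ell).
\]
Over all levels of the induction, the vertices used are within distance $n^2$ of $u$, so the construction stays in $\BB$.

The second case with $\Lambda\le t<\Lambda\ell$ follows from the first at scale $\lfloor t/\Lambda\rfloor$. It is trivial for $t<\Lambda$. The bound on the height follows from Lemma~\ref{lem:W}(i).
\end{proof}

\section{Joining of paths in the strip}\label{sec:join}

\begin{lemma}\label{lem:strip}
Let $\ell\le n$, and suppose that $\ell=1$ or $2K^9W(\ell)\le h$. On $\cG$, for all $u,v\in S_h$ with
\[
t:=v_1-u_1\ge K^{11}\ell\,\big(1+|u_2-v_2|/W(\ell)\big),
\]
we have $D_h(u,v)\lesssim A(\ell)\,t/\ell$.
\end{lemma}

\begin{proof}
For $\ell=1$ use straight segments. Otherwise, call a vertex $z$ \emph{$k$-deep} if $h-|z_2|\ge K^9W(k)$. A geodesic from Proposition~\ref{prop:pp} at scale $k$ stays in $S_h$ if one of its endpoints is $k$-deep.

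From $u$, move vertically to a $1$-deep vertex, with excess $\lesssim1$. From a $k$-deep vertex we can reach a $\min(2k,\ell)$-deep vertex by at most $3L^{12}K^9$ moves toward the axis. Each move has advance $\Lambda k$ and rise at most $W(k)$ in absolute value; the count follows from Lemma~\ref{lem:W}(ii). Doing this for $k=1,2,4,\dots$ leads to an $\ell$-deep vertex $u'$ with
\[
0\le u'_1-u_1\le K^{10}\ell,\qquad |u_2'-u_2|\le K^9W(\ell),\qquad D_h(u,u')\lesssim A(\ell).
\]
Construct $v'$ to the left of $v$ in the same way.

Divide the columns between $u'$ and $v'$ into $j$ intervals with lengths in $[\Lambda\ell,2\Lambda\ell]$. Then $t/(4\Lambda\ell)\le j\le t/\ell$, so $|u_2'-v_2'|\le jW(\ell)$. We can therefore go from $u'$ to $v'$ by $j$ moves at scale $\ell$, changing the row monotonically. All intermediate vertices are $\ell$-deep.
\end{proof}

Given $h$, let $\ell_*$ be the largest $\ell\le n$ with $2K^9W(\ell)\le h$, and set $\ell_*=1$ if there is none. Proposition~\ref{prop:pp} gives
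\begin{equation}\label{eq:Delta}
\Delta_k\le K^9W(\ell)+1\qquad\text{for }k\le\ell\le n .
\end{equation}
Hence $\ell_*\le\ell_h$, and $h<\Delta_n$ implies $\ell_*<n$. Until the end of Section~\ref{sec:exit} we assume that $\ell_*<n$. Then Lemma~\ref{lem:W}(ii) and \eqref{eq:Wcrude} give
\begin{equation}\label{eq:hW}
W(\ell_*)\lesssim h\lesssim W(\ell_*)\lesssim\ell_* .
\end{equation}

By Lemmas~\ref{lem:A} and~\ref{lem:strip} we can fix an integer $R$ and a number $B$, with
\[
\ell_*\le R\lesssim\ell_*,\qquad A(\ell_*)\le B\lesssim A(\ell_*),
\]
such that the following two properties hold on $\cG$.
\begin{enumerate}
\item[(J1)] If $h'\in\{h,3h+1\}$, $u,v\in S_{h'}$ and $t=v_1-u_1\ge R$, then $D_{h'}(u,v)\le Bt/R$.
\item[(J2)] Every path of advance $t\ge0$ has excess at least $-\lceil t/R\rceil B$.
\end{enumerate}

For $a\le b$, let $Y(a,b)$ be the least excess of a path in $S_h$ from column $a$ to column $b$. It depends only on the \emph{slab} $(a,b)$, by which we mean the horizontal edges between these columns and the vertical edges strictly between them. In particular, disjoint slabs give independent variables. Let $s(m)=\sqrt{\var Y(0,m)}$.

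\begin{lemma}\label{lem:add}
On $\cG$, for $0\le a\le b\le b'\le n^2$,
\begin{gather}
0\le Y(a,b')-Y(a,b)-Y(b,b')\le 6B,\label{eq:add}\\
0\le D_h(ae_1,be_1)-Y(a,b)\le4B\qquad\text{if } b-a\ge2R.\label{eq:pp}
\end{gather}
The lower bounds hold in every environment. Moreover, for $R\le m\le n^2$ and $a+b\le n^2$,
\begin{equation}\label{eq:mom}
\|Y(0,m)-\E Y(0,m)\|_4\le CB\sqrt{m/R},\qquad \big|s(a+b)-\sqrt{s(a)^2+s(b)^2}\big|\le7B .
\end{equation}
\end{lemma}

\begin{proof}
The lower bounds are clear. Suppose that $b-a\ge R$, and stop an optimal path for $Y(a,b)$ at its first visit to column $b-R$. By (J2) this raises its excess by at most $B$. By (J1) we can continue to any vertex of column $b$ with excess at most $B$. This proves \eqref{eq:add} with the bound $2B$ when $b-a\ge R$, and by symmetry when $b'-b\ge R$. Applying the same argument at both ends proves \eqref{eq:pp}.

If $b-a\le2R$, then
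\[
-2B\le Y(a,b)\le Y(a,a+2R)-Y(b,a+2R)\le4B .
\]
This covers the remaining case of \eqref{eq:add}. The second inequality in \eqref{eq:mom} follows from \eqref{eq:add} and independence.

For the first, reveal the weights in $\lceil m/R\rceil$ consecutive groups of $R$ columns. By what we have just shown, resampling one group changes $Y(0,m)$ by at most $CB$ when both environments lie in $\cG$. So the martingale differences have $L^4$ norm at most $CB$, and Burkholder's inequality gives the claim.
\end{proof}

\section{Lower bound on the variance}\label{sec:var}

\begin{proposition}\label{prop:var}
There is a constant $C$ such that $\sigma(\ell_*)\ge M^{-C}B$ and
\[
s(m)\ge M^{-C}B\sqrt{m/\ell_*}\qquad\text{for } M^C\ell_*\le m\le n^2 .
\]
\end{proposition}

For the second assertion it is enough to find one length $m_1$ with
\begin{equation}\label{eq:goal}
m_1\le M^C\ell_*,\qquad s(m_1)\ge100B .
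\end{equation}
Indeed, \eqref{eq:mom} then gives $s(2^km_1)\ge80\cdot2^{k/2}B$. It also gives $s(m)\ge s(2^km_1)-7B$ for $m\ge2^km_1$.

We use three large integer constants $C_1,C_2,C_3$, chosen in this order. The constants implicit in $\lesssim$ do not depend on them.

\subsection{Choice of a scale}

Let $r_0=\lceil\ell_*/M\rceil$ and $r_{i+1}=\lceil r_i/M\rceil$. Stop at the first $i$ for which $r_i<M^{C_3}$ or $A(r_i)\ge K^{C_1}A(r_{i+1})$. Write $r=r_i$ and $r'=r_{i+1}$. Since $i\le\log n/\log M$, we have $K^i\le M^2$. Therefore
\begin{equation}\label{eq:BA}
B\lesssim A(\ell_*)\le M^{2C_1+1}A(r).
\end{equation}

Suppose first that $r<M^{C_3}$, so that $B\le M^C$. Then $\sigma(\ell_*)\ge\sigma(1)>0$ gives the first assertion of the proposition. For \eqref{eq:goal} we use the following bound from \cite{NP,CD}, whose short proof we recall:
\begin{equation}\label{eq:micro}
s(m)^2\ge cm/h\qquad\text{for } L\le m\le n^2 .
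\end{equation}

Choose $\delta>0$ with $\pr(\tau\le\tau_-+2\delta)<\frac12$, and fix an optimal path for $Y(0,m)$. Apply Lemma~\ref{lem:known}(i) to the weights $\ind\{\tau_e>\tau_-+2\delta\}$. It shows that the expected number of edges of the path with weight above $\tau_-+2\delta$ is at least $cm$.

Conditioning on $\tau_e\le\tau_-+\delta$ can be realized by lowering $\tau_e$ whenever it exceeds this value. If $e$ is one of the edges just counted, this lowers $Y(0,m)$ by at least $\delta$. Let $N$ be the number of edges of $[0,m]\times[-h,h]$ with weight at most $\tau_-+\delta$. Then $-\cov(Y(0,m),N)\ge cm$ and $\var N\le Cmh$, so the Cauchy--Schwarz inequality gives \eqref{eq:micro}. Since $h\lesssim\ell_*$ and $B\le M^C$, we obtain \eqref{eq:goal}.

For the rest of the section we may assume that
\begin{equation}\label{eq:growth}
r\ge M^{C_3},\qquad A(r)\ge K^{C_1}A(r').
\end{equation}
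In particular $\ell_*>1$, and so $2K^9W(r)\le h$. Put
\[
H=\frac{A(r)}{16L^2},\qquad w'=W(r'),\qquad w^+=2L^{11}W(r).
\]

\subsection{Shortcuts}

The next lemma produces a shortcut that lies on one side of its endpoints. It can therefore be used even next to the boundary of the strip.

\begin{lemma}\label{lem:short}
There are an integer $1\le t\le3r$ and a decreasing event $\cA$ of probability $q\ge M^{-10}$ with the following properties. The event depends only on the edges of the slab $(0,t)$ that lie in the rows $[0,w^++w']$. If $\cA$ is translated by $z$ so that these rows lie in $S_h$, then on $\cG$ and the translated event,
\[
D_h(u,u+te_1)\le-H\qquad\text{for all } u=z+(0,y),\ \ 0\le y<w'.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:growth}, $\alpha(r)>L$. So with probability more than $\frac12$, the box $\BB$ contains a self-avoiding path of span at most $r$ and excess less than $-(\alpha(r)-1)$. By Lemma~\ref{lem:W}(i), w.o.p.\ every such path has height at most $w^+$. By a union bound over translates, the box $Q^+=[0,r]\times[0,w^+]$ contains such a path with probability at least $n^{-9}$.

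Let $p$ be the probability that $Q^+$ contains a path of excess less than $-2H$. We have $\alpha(r)-1\ge 4LH$. So \eqref{eq:split} and the BK inequality give $p^L\ge n^{-9}$, and hence $p\ge\frac12$.

Cut such a path at a lowest vertex. One of the two parts has excess less than $-H$. By reflection symmetry, with probability at least $\frac14$ the box $Q^+$ contains a path of excess less than $-H$ that \emph{starts} at one of its lowest vertices. Its advance is positive.

On $\cG$ this path cannot go $r'$ columns to the left of its start or $r'$ columns to the right of its end. Otherwise its excess would be at least $\mu r'-A(r)$, which is positive by \eqref{eq:growth} and Lemma~\ref{lem:A}.

Tile the plane by cells of $r'$ columns and $w'$ rows. By Lemma~\ref{lem:W}(ii), the number of cells meeting $Q^+$ is $\lesssim M^2$. Hence there are cells $\Gamma_1,\Gamma_2$ such that, with probability at least $M^{-5}$, some path from $\Gamma_1$ to $\Gamma_2$ has excess less than $-H$ and lies in the following rectangle. Its columns run from $r'$ to the left of $\Gamma_1$ to $r'$ to the right of $\Gamma_2$. Its rows run from the bottom row of $\Gamma_1$ to $w^++w'$ above that row.

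Let $G=2K^{11}r'$. Translate so that the lower left vertex of $\Gamma_1$ is $(G,0)$. Let $t/2$ be the column at distance $G$ to the right of $\Gamma_2$, so that $t\le3r$. Define $\cA$ to be the event that such a path exists and that the mirror image of this event in column $t/2$ also occurs. The two rectangles are disjoint and lie in the slab, so $q\ge M^{-10}$.

On $\cA\cap\cG$, join $u$ to the first path, the first path to the second, and the second to $u+te_1$. Each junction has advance between $G$ and $3G$, and rise less than $w'$ in absolute value. By Lemma~\ref{lem:strip} at scale $r'$, each has excess $\lesssim A(r')$. If $C_1$ is large, the three junctions have total excess at most $H$.
\end{proof}

Since $\E D(0,te_1)\ge0$ and $t\le\ell_*$, the lemma gives $\sigma(\ell_*)\ge H\sqrt{q/2}$. By \eqref{eq:BA}, this proves the first assertion of Proposition~\ref{prop:var}.

\subsection{Inserting a slab}

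We first choose a length at which adding $t$ columns does not lower the mean by much. Let $m_0$ be a multiple of $t$ in $[M^{C_2}\ell_*,2M^{C_2}\ell_*]$. By Lemma~\ref{lem:add} and $\E D\ge0$,
\[
\E Y(0,2m_0)-\E Y(0,m_0)\ge\E Y(0,m_0)\ge-5B .
\]
So there is $m\in\{m_0,m_0+t,\dots,2m_0-t\}$ with
\begin{equation}\label{eq:incr}
\E Y(0,m+t)-\E Y(0,m)\ge-5Bt/m_0\ge-H/4 .
\end{equation}
The last inequality holds by \eqref{eq:BA} if $C_2$ is large.

Next we control repeated crossings of a column. Let $\pi$ be a self-avoiding optimal path for $Y(0,m)$, chosen by a fixed rule among those that stay in the columns $[0,m]$. Let $\mathcal X=r'\Z\cap(0,m)$. For $x\in\mathcal X$, let $g_x$ be the distance between the first and the last vertex of $\pi$ in column $x$. We claim that
\begin{equation}\label{eq:gap}
\sum_{x\in\mathcal X}\E g_x\lesssim A(r')\,m/r' .
\end{equation}

On $\cG$, the excess of $\pi$ is at most $Bm/R$ by (J1). If $\pi$ had a subpath of advance $-r'$, then (J2) and \eqref{eq:BA} would give
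\[
\mu r'\le5Bm/R\le M^{2C_1+C_2+2}L^4\sqrt r .
\]
This is impossible when $C_3$ is large, because $r'\ge r/M$ and $r\ge M^{C_3}$.

Hence the subpaths between the first and last visits to the columns $x\in\mathcal X$ are disjoint and occur in order. The one at $x$ has advance zero, so its excess is at least $c(g_x-L)$. Each of the at most $2m/r'$ remaining subpaths has advance at most $r'$, so its excess is at least $-A(r')$. Therefore
\[
c\sum_{x\in\mathcal X}(g_x-L)\le Bm/R+2A(r')\,m/r' .
\]
Since $B/R\lesssim A(\ell_*)/\ell_*\le2A(r')/r'$, this proves \eqref{eq:gap}.

\smallskip
We now place the shortcuts. Partition the rows of $S_h$ into at most $4h/w'$ bands $I_j$, each of at most $w'$ consecutive rows and contained in $[-h,0]$ or in $[1,h]$. For a band in $[-h,0]$, let $\cA_{x,j}$ be the translate of $\cA$ by $(x,\min I_j)$. For a band in $[1,h]$, reflect $\cA$ in the horizontal axis and translate it by $(x,\max I_j)$. Since $w^++w'\le h$, all these events are supported in $S_h$. Set
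\[
N=\sum_{x\in\mathcal X}\sum_j\ind_{\cA_{x,j}},\qquad \hat Y=Y(0,m+t).
\]
The number of events whose supports meet that of a given one is $\lesssim M^2$. Thus
\begin{equation}\label{eq:varN}
\var N\le M^3\,\frac m{r'}\,\frac h{w'} .
\end{equation}

Fix $x\in\mathcal X$, and let $\cF$ be generated by the weights outside the slab $(x,x+t)$. Delete the slab and the vertical edges of column $x+t$, and shift everything to their right by $-te_1$. The result is an $\cF$-measurable environment with the original law.

Let $Y^x$, $\pi^x$ and $g^x$ be the versions of $Y(0,m)$, $\pi$ and $g_x$ in this environment. Let $u$ and $v$ be the first and last vertices of $\pi^x$ in column $x$, and let $I_J$ be the band containing the row of $u$.

In the original environment, consider the following path. It follows $\pi^x$ up to $u$, crosses optimally to $u+te_1$, moves vertically to $v+te_1$, and then follows the shifted remainder of $\pi^x$. The omitted part of $\pi^x$ has advance zero and hence nonnegative excess. By Lemma~\ref{lem:short},
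\begin{equation}\label{eq:insert}
\hat Y\le Y^x-H+Lg^x\qquad\text{on }\cG\cap\cA_{x,J}.
\end{equation}

Each event $\cA_{x,j}$ is independent of $\cF$ and has probability $q$. By Harris' inequality, the conditional expectation of $q\hat Y-\hat Y\ind_{\cA_{x,j}}$ given $\cF$ is nonnegative. We may therefore restrict its expectation to the event $\{J=j\}\in\cF$, which gives
\[
-\cov(\hat Y,\ind_{\cA_{x,j}})\ge\E\big[\ind_{\{J=j\}}(q\hat Y-\hat Y\ind_{\cA_{x,j}})\big].
\]
Sum over $j$ and use \eqref{eq:insert}. Up to a negligible error,
\[
-\sum_j\cov(\hat Y,\ind_{\cA_{x,j}})\ge q\big(\E\hat Y-\E Y(0,m)+H-L\,\E g_x\big).
\]
Now sum over $x$ and apply \eqref{eq:incr}, \eqref{eq:gap} and \eqref{eq:growth}. If $C_1$ is large, we obtain
\[
-\cov(\hat Y,N)\ge \frac{qHm}{5r'} .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:varN},
\[
s(m+t)^2\ge M^{-24}H^2\,\frac m{r'}\,\frac{w'}h .
\]

Finally, \eqref{eq:hW} and Lemma~\ref{lem:W}(ii) give
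\begin{equation}\label{eq:count}
h/w'\lesssim \ell_*/r' .
\end{equation}
Hence $s(m+t)^2\ge M^{-25}H^2m/\ell_*\ge M^{C_2-25}H^2$. By \eqref{eq:BA}, this exceeds $(100B)^2$ when $C_2$ is large in terms of $C_1$. This proves \eqref{eq:goal}, and with it Proposition~\ref{prop:var}. \qed

\section{Proofs of Theorem~\ref{thm:clt} and Theorem~\ref{thm:mv}}\label{sec:proofs}

\subsection{Leaving the strip}\label{sec:exit}

\begin{lemma}\label{lem:exit}
There is a constant $C$ such that, for $M^C\ell_*\le k\le n^2$, w.o.p.\ $T(0,ke_1)<T_{k,h}$, and
\[
\E T_{k,h}-\mu k\ge M^{-C}Bk/\ell_* .
\]
In particular $\ell_h\le M^C\ell_*$.
\end{lemma}

\begin{proof}
Let $Y'(a,b)$ be the analogue of $Y(a,b)$ in the strip $S_h+(0,2h+1)$. This strip is disjoint from $S_h$ and contained in $S_{3h+1}$.

For a block of length $m$, the variable $Z=Y-Y'$ is symmetric, and H\"older's inequality gives $\E|Z|\ge\|Z\|_2^3/\|Z\|_4^2$. By Proposition~\ref{prop:var} and \eqref{eq:mom}, we can fix $m=M^{C'}\ell_*\ge 2R$ such that
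\[
\E Z^+\ge8B,\qquad \E Z^2\le M^CB^2
\]
for all blocks with length in $[m,2m]$. Divide $[0,k]$ into $j=\lfloor k/m\rfloor$ such blocks.

The proof of \eqref{eq:pp} also applies to $Y'$, using (J1) in $S_{3h+1}$. So on $\cG$,
\[
D(0,ke_1)\le\sum_{i}\min(Y_i,Y_i')+4jB,\qquad D_h(0,ke_1)\ge\sum_iY_i .
\]
Subtracting, $T_{k,h}-T(0,ke_1)\ge\sum_iZ_i^+-4jB$. Taking expectations and using $\E D\ge0$ gives the bound on the mean.

Independent nonnegative variables $X_i$ satisfy $\pr(\sum_i (X_i-\E X_i)\le-\lambda)\le\exp(-\lambda^2/(2\sum_i\E X_i^2))$. Hence $\pr(\sum_i Z_i^+\le4jB)\le e^{-j/M^C}$, which is negligible when $k/\ell_*$ is a large enough power of $M$. So w.o.p.\ every geodesic reaches distance $h+1$ from the axis. Since $h\le n^2$, this gives $\Delta_k>h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

As $h<\Delta_n$, we have $\ell_*<n$. By \eqref{eq:Delta}, Lemma~\ref{lem:W}(ii) and \eqref{eq:hW},
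\begin{equation}\label{eq:ratio}
\Delta_n\lesssim W(n)\lesssim h\,n/\ell_* .
\end{equation}
It therefore suffices to bound the Kolmogorov distance by $M^C(\ell_*/n)^{1/6}$. We may assume that $n/\ell_*$ exceeds a large power of $M$, since otherwise this bound is trivial.

Divide $[0,n]$ into $j=\lfloor(n/\ell_*)^{1/3}\rfloor$ blocks whose lengths differ by at most one. Let $Y_1,\dots,Y_j$ be the corresponding independent values of $Y$. By Lemma~\ref{lem:add},
\[
T_{n,h}-\mu n=\sum_{i=1}^jY_i+\mathcal E,\qquad 0\le\mathcal E\le CjB\ \text{ on }\cG,\qquad \|\mathcal E\|_2\le CjB .
\]
By Proposition~\ref{prop:var} and \eqref{eq:mom},
\[
M^{-C}B\sqrt{n/(j\ell_*)}\le\|Y_i-\E Y_i\|_2\le\|Y_i-\E Y_i\|_4\le CB\sqrt{n/(j\ell_*)} .
\]
By the Berry--Esseen theorem, the standardized sum $\sum_iY_i$ is within Kolmogorov distance $M^Cj^{-1/2}$ of $\Phi$.

The ratio of $jB$ to the standard deviation of this sum is at most $M^Cj\sqrt{\ell_*/n}$. So adding $\mathcal E$ and standardizing again changes the distance by at most $M^Cj\sqrt{\ell_*/n}+\pr(\cG^c)$. Both error terms are at most $M^C(\ell_*/n)^{1/6}$. \qed

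\subsection{Proof of Theorem~\ref{thm:mv}}

We have $\ell_*\le\ell_h\le M^{-C}n$, so $\ell_*<n$ and the results above apply. Lemma~\ref{lem:exit} gives the statement about $\pr(T_{n,h}=T(0,ne_1))$. Together with (J1), it also gives
\[
M^{-C}Bn/\ell_*\le\E T_{n,h}-\mu n\le 2Bn/\ell_* .
\]
By Lemma~\ref{lem:add} and Proposition~\ref{prop:var},
\[
M^{-C}B^2n/\ell_*\le\var T_{n,h}\le CB^2n/\ell_* .
\]

It remains to replace $\ell_*$ by $\ell_h$ and $B$ by $\sigma(\ell_h)$. Lemma~\ref{lem:exit} gives $\ell_*\le\ell_h\le M^C\ell_*$. Proposition~\ref{prop:var} gives $\sigma(\ell_h)\ge\sigma(\ell_*)\ge M^{-C}B$. By Lemma~\ref{lem:A} and Proposition~\ref{prop:pp}, w.o.p.\ $|D(0,ke_1)|\lesssim A(\ell_h)$ for all $k\le\ell_h$. Hence
\[
\sigma(\ell_h)\lesssim A(\ell_h)\le M^CA(\ell_*)\le M^CB .
\]
The last sentence of the theorem follows from \eqref{eq:ratio} and $\ell_h\le M^C\ell_*$, after enlarging $C$. \qed

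\begin{remark}\label{rem:third}
The proof also shows that $\Delta_n\ge n^{1/3-o(1)}$. Take $h=\lfloor\Delta_n\rfloor+1$, so that $\ell_*<n$ by \eqref{eq:Delta}. By \eqref{eq:Wcrude} and \eqref{eq:hW} we have $B\lesssim h$. Comparing \eqref{eq:micro} with \eqref{eq:mom} then gives $\ell_*\lesssim h^3$. Since $\Delta_n<h$, Lemma~\ref{lem:exit} forces $n\le M^C\ell_*$.
\end{remark}

\section{Open problems}

\begin{enumerate}
\item Does Theorem~\ref{thm:clt} hold on $\Z^d$ for $d\ge3$? Our proof does not use the fact that planar paths cross, but it uses the dimension in two places. In higher dimension, the number of bands in \eqref{eq:count} is bounded only by $(\ell_*/r')^{d-1}$, which is too large if $A$ stays nearly constant over a long range of scales. Also, a shortcut near a corner of the cross-section would have to be one-sided in several coordinates at once.

\item Can the factor $e^{C(\log n)^{4/5}}$ be removed? That would give a Gaussian limit for every $h=o(\Delta_n)$, and would determine the variance up to constants.

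\item Is $\var T_{n,h}=nh^{-1/2+o(1)}$ when $h=n^\gamma$ and $\gamma<\frac23$, as predicted in \cite{CD}? By Corollary~\ref{cor}, this would follow from $\chi=\frac13$ and $\xi=\frac23$ for the unrestricted model.
\end{enumerate}

\end{document}
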